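\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ha}{\tfrac{1}{2}}
\newcommand{\qu}{\tfrac{1}{4}}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{Three particle superamplitudes for the leading Regge multiplets\\ of the superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree level three point superamplitude of the ten dimensional open superstring is obtained in closed, Lorentz covariant form for the supermultiplets of the leading Regge trajectory, at three arbitrary mass levels. One formula gives the couplings of all states in these multiplets, and a product of two copies gives those of the type II strings. In addition, all super-Poincar\'e invariant three point amplitudes with at least two massive legs are classified, for any masses and any little group representations. The classification shows that supersymmetry does not reduce the result to the known couplings of the highest spin states. Two forms suggested earlier for the superamplitudes with two and three massive legs are shown to fail from the second excited level onwards.
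\end{abstract}

\section{Introduction}
Three particle amplitudes are the elementary data of tree level string theory. They fix the residues of all other amplitudes and are the input for on-shell recursion \cite{COW,BMO}. In the superstring they come in very large families related by supersymmetry, since the smallest massive multiplet already has $256$ states. One would like to have a single covariant formula for each family.

This problem was taken up by Boels \cite{Boels}, who used on-shell superspace to obtain the superamplitudes with one massive and two massless legs. For two and three massive legs he solved the supersymmetry Ward identities in terms of tensors of the massless little group, leaving open which of the solutions are Lorentz invariant in general. He worked out open string examples for scalar superfields in eight dimensions, and offered two extensions to higher levels as guesses.

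The main result of this article is the superamplitude of three \emph{leading multiplets} at arbitrary levels $n_1,n_2,n_3\geq 0$, directly in ten dimensions. It is given by equations \eqref{eq:ward} and \eqref{eq:main}. The leading multiplet at level $n$ is the complete supermultiplet which contains the state of spin $n+1$. For $n\leq 2$ it is the whole mass level. A second result, equation \eqref{eq:class}, classifies the superamplitudes with two or three massive legs for arbitrary multiplets.

The closest earlier results are of three kinds. First, Schlotterer \cite{Schlotterer}, extending work on the bosonic string \cite{ST}, computed at all levels the couplings of the two components with spins $n+1$ and $n+\ha$. For generating functions see \cite{MTV}. As will be seen, these couplings probe four of the fourteen functions which make up the superamplitude. Second, entire multiplets have been treated in the pure spinor formalism, starting with \cite{CKV}. Huang, Mafra and Tao \cite{HMT} give a prescription for any levels in terms of nested operator products and evaluate it for $n_i\leq 1$. Huang and Mafra \cite{HM} have recently constructed the level two vertex operator and computed the case $(n_1,n_2,n_3)=(2,0,0)$. Third, the light-cone three string vertices \cite{GS,Hornfeck} and the DDF construction \cite{AF} contain every three point amplitude in principle, but in an $SO(8)$ oscillator basis which is not resolved into massive multiplets. An explicit covariant superamplitude with two or three massive legs appears not to have been derived beyond the first excited level. For the classification of massive superamplitudes in four dimensions see \cite{HKT,Trott}.

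Section \ref{sec:susy} sets up a superspace for the leading multiplets and reduces their superamplitude to a function of eight fermionic variables. Section \ref{sec:class} contains the classification. The string amplitude is computed in section \ref{sec:open}, which is independent of section \ref{sec:class}. Section \ref{sec:comp} compares it with known results and treats the closed string. The Fierz identities which are needed are derived in appendix \ref{app:fierz}.

\section{Massive on-shell supersymmetry in ten dimensions}\label{sec:susy}
The metric is mostly plus and momenta are complex and incoming. Units are such that $2\alpha'=1$, so $k^2=-2n$ at level $n$. Slashed vectors are symmetric $16\times 16$ matrices with $\s a\s b+\s b\s a=2a\cdot b$. Spinor parameters are Grassmann odd. Hence $\epsilon\s a\epsilon=0$, and $\epsilon\s a\s b\s c\epsilon$ is totally antisymmetric in $a,b,c$. The supercharges are normalized by
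\begin{equation}\label{eq:alg}
[Q(\epsilon),Q(\epsilon')]=\epsilon\s k\epsilon' .
\end{equation}
For $k^2\neq0$ this is a Clifford algebra on sixteen generators. Its irreducible module is the fundamental multiplet, with $SO(9)$ content
\begin{equation}
\cC=\mathbf{44}+\mathbf{84}+\mathbf{128}.
\end{equation}
Any massive multiplet is a product $\cC\otimes R$. The little group representation $R$, on which the supercharges do not act, is called the Clifford vacuum. The vacua which occur in the superstring are listed in \cite{HFT}.

\subsection{Superspace for the leading multiplets}
The spin $n+1$ states at level $n$ are spanned by the Neveu-Schwarz states
\begin{equation}\label{eq:top}
\ket{n,z}=\frac{1}{n!}\,(z\cdot\alpha_{-1})^n\,z\cdot\psi_{-1/2}\ket{k},\qquad z^2=z\cdot k=0 .
\end{equation}
Take a little group rotation under which $z$ has weight one. The state \eqref{eq:top} has weight $n+1$. This is the largest weight at level $n$ and it occurs once. A supercharge with $\s z\epsilon=0$ raises the weight by $\ha$, so
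\begin{equation}\label{eq:half}
Q(\epsilon)\ket{n,z}=0\qquad\text{if}\quad \s z\epsilon=0 .
\end{equation}
The largest weight in $\cC$ is that of $z^{\otimes2}\in\mathbf{44}$. For $n\geq1$ it follows that $\ket{n,z}\propto z^{\otimes 2}\otimes z^{\otimes(n-1)}$. The leading multiplet is therefore $\cC\otimes[n-1]$, where $[r]$ is the traceless symmetric tensor of rank $r$. For $n=0$ it is the massless vector multiplet.

The on-shell superfield used here is the coherent state $e^{Q(\epsilon)}\ket{n,z}$. Its coefficients in $\epsilon$ span the whole multiplet as $z$ varies, because $\cC$ is irreducible and the $z^{\otimes(n-1)}$ span $[n-1]$. All component amplitudes are thus contained in the color ordered superamplitude
\begin{equation}
\cA(\epsilon_1,\epsilon_2,\epsilon_3)=A\left(e^{Q(\epsilon_1)}\ket{n_1,z_1},\,e^{Q(\epsilon_2)}\ket{n_2,z_2},\,e^{Q(\epsilon_3)}\ket{n_3,z_3}\right).
\end{equation}
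The overall coupling constant and the momentum conserving delta function are omitted. Since $\cA$ is polynomial in the $z_i$, it suffices to find it for generic values of the six independent invariants
\begin{equation}
Y_1=z_1\cdot k_2,\qquad Y_2=z_2\cdot k_3,\qquad Y_3=z_3\cdot k_1,\qquad Z_{ij}=z_i\cdot z_j .
\end{equation}

\subsection{Ward identities}
As for massless coherent states in four dimensions \cite{ACK}, a finite supersymmetry transformation removes the fermionic variables of two legs. Define
\begin{equation}\label{eq:theta}
\xi=\frac{\s z_3\s z_2\epsilon_2+\s z_2\s z_3\epsilon_3}{2Z_{23}},\qquad
\theta=\frac{\s z_3\s z_1(\epsilon_1-\xi)}{2Z_{13}} .
\end{equation}
Then $\s z_2(\epsilon_2-\xi)$, $\s z_3(\epsilon_3-\xi)$, $\s z_1(\epsilon_1-\xi-\theta)$ and $\s z_3\theta$ all vanish. Acting with $e^{-Q(\xi)}$ on the three legs and using \eqref{eq:alg} and \eqref{eq:half} gives
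\begin{equation}\label{eq:ward}
\boxed{\;\cA(\epsilon_1,\epsilon_2,\epsilon_3)=\exp\Big(-\ha\sum_{i=1}^3\xi\s k_i\epsilon_i-\ha\,\theta\s k_1(\epsilon_1-\xi)\Big)\,F(\theta)\;}
\end{equation}
with $F(\theta)=\cA(\theta,0,0)$. The spinor $\theta$ has eight independent components. It is a chiral spinor of the $SO(8)$ which rotates the space $E$ orthogonal to $z_1$ and $z_3$.

\subsection{Fermionic structures}
The bilinears in $\theta$ form an antisymmetric matrix $\omega$,
\begin{equation}\label{eq:omega}
\omega(a,b)=a_\mu\omega^{\mu\nu}b_\nu=\frac{\theta\s a\s b\s z_1\theta}{2Z_{13}} .
\end{equation}
It annihilates $z_1$ and $z_3$, so only the projections of $a$ and $b$ on $E$ matter. The bilinear $\theta\s a\s b\s c\theta$ vanishes if all three vectors are orthogonal to $z_3$, as one sees by writing $\theta=\s z_3\chi$. Therefore
\begin{equation}\label{eq:three}
\theta\s a\s b\s c\theta=2\,(c\cdot z_3)\,\omega(a,b)\qquad\text{if}\quad a\cdot z_3=b\cdot z_3=0 .
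\end{equation}
Higher orders in $\theta$ will be written in terms of the matrix powers
\begin{equation}\label{eq:powers}
\omega_1=\omega,\qquad \omega_2=\frac{\omega^2}{6},\qquad \omega_3=\frac{\omega^3}{90},\qquad \omega_4=\frac{\mathrm{tr}\,\omega^4}{20160}.
\end{equation}
Here $\omega_2$ is symmetric and traceless, $\omega_3$ is antisymmetric and $\omega_4$ is a scalar. Tensors of the same kind occur in the prefactor of the light-cone vertex \cite{GS}.

The projections of $k_1,k_3,z_2$ span a three dimensional subspace $N\subset E$. The function $F$ is invariant under the $SO(5)$ which rotates the orthogonal complement of $N$ in $E$. The even exterior powers of a chiral $SO(8)$ spinor are
\begin{equation}\label{eq:ext}
\mathbf 1,\qquad \mathbf{28},\qquad \mathbf{35}_v+\mathbf{35}',\qquad \mathbf{28},\qquad \mathbf 1 ,
\end{equation}
where $\mathbf{35}'$ is a self-dual four-form and contains no $SO(5)$ singlet. The invariants are thus $1$, $\omega_4$ and $\omega_m(a,b)$ with $m=1,2,3$ and $a,b\in N$. Hence $F$ consists of $1+3+6+3+1=14$ functions of the $Y_i$ and $Z_{ij}$.

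\section{All superamplitudes with two or three massive legs}\label{sec:class}
In this section the masses and multiplets are arbitrary. Legs one and two are massive multiplets $\cC_1\otimes R_1$ and $\cC_2\otimes R_2$. Leg three is any multiplet $M_3$, massive or massless. The momenta are assumed to span a plane. At fixed masses all such configurations are related by complex Lorentz transformations. A Lorentz invariant amplitude is then the same as a linear form on the states which is invariant under the stabilizer $H$ of the momenta, see for instance \cite{KSD}. This group is $\mathrm{Spin}(8)$ if the metric on the plane is non-degenerate. It is $\mathrm{Spin}(7)\ltimes\mathbb C^7$ otherwise, which happens when $m_1\pm m_2\pm m_3=0$.

\subsection{General solution}
The first step is to construct a special state in $\cC_1\otimes\cC_2$. Let $\hat k_i=k_i/m_i$ for $i=1,2$, and choose the sign of $m_2$ such that $\nu^2=2-2\hat k_1\cdot\hat k_2$ is not zero. The matrix
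\begin{equation}
\Lambda=\frac1\nu\left(1-\frac{\s k_2\s k_1}{m_1m_2}\right)\qquad\text{obeys}\qquad
\Lambda^T\,\frac{\s k_2}{m_2}\,\Lambda=\frac{\s k_1}{m_1},\qquad \Lambda+\Lambda^{-1}=\nu .
\end{equation}
Therefore $g=\pm\ii\sqrt{m_1/m_2}\,\Lambda$ satisfies $g^T\s k_2\,g=-\s k_1$, and it commutes with $H$. For at least one choice of the sign $1-g$ is invertible. Otherwise $\Lambda$ would have two opposite eigenvalues, which would force $\nu=-\nu$. Fix such a sign.

The sixteen charges $Q_1(\epsilon)+Q_2(g\epsilon)$ have vanishing brackets with each other. They span a maximal isotropic subspace of the $32$ generators of the Clifford algebra which acts irreducibly on $\cC_1\otimes\cC_2$. So they annihilate a state $\ket g$, unique up to scale. This state is invariant under $H$, because $H$ has no non-trivial one dimensional representation.

As $1-g$ is invertible, the charges $Q_1(\epsilon)+Q_2(\epsilon)$ complete these sixteen to a basis of the $32$ generators. By normal ordering, they generate all of $\cC_1\otimes\cC_2$ from $\ket g$. The algebra they generate has dimension $2^{16}$, and so has $\cC_1\otimes\cC_2$. Hence $\cC_1\otimes\cC_2$ is a free module over this algebra, with generator $\ket g$.

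By momentum conservation the dual space $M_3^*$ is a module over the same algebra. The Ward identities state that a superamplitude is a module map from $\cC_1\otimes\cC_2\otimes R_1\otimes R_2$ to $M_3^*$. A map out of a free module is determined by its values on the generators $\ket g\otimes R_1\otimes R_2$, and these values are arbitrary. The map is $H$ invariant exactly when its restriction to the generators is. Evaluation on $\ket g$ is therefore an isomorphism
\begin{equation}\label{eq:class}
\boxed{\;\big\{\text{superamplitudes of }\cC\otimes R_1,\ \cC\otimes R_2,\ M_3\big\}\;\cong\;\mathrm{Hom}_H\big(R_1\otimes R_2\otimes M_3,\,\mathbb C\big)\;}
\end{equation}
In words, superamplitudes correspond one-to-one to the ordinary, non-supersymmetric amplitudes of the two Clifford vacua with the components of the third multiplet. The proof applies equally to the IIA and IIB algebras without central charges. There one uses a matrix $g$ for each of the two spinor supercharges, and the fundamental multiplet is $\cC\otimes\cC$.

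\subsection{Examples}
Take $H=\mathrm{Spin}(8)$, under which
\begin{equation}
\cC=(\mathbf1+\mathbf8_v+\mathbf{35}_v+\mathbf{28}+\mathbf{56}_v)+(\mathbf 8_s+\mathbf 8_c+\mathbf{56}_s+\mathbf{56}_c).
\end{equation}
Three fundamental multiplets have exactly one superamplitude, without any assumption on permutation symmetry. For type II supersymmetry the number is nine. Two fundamental multiplets and $\cC\otimes[r]$ have $1+\min(r,2)$ superamplitudes. Two fundamental multiplets of different mass cannot couple to the massless vector multiplet, which contains no singlet.

Now fix three non-zero masses and consider all vacua $R_i=[r_i]$ together. By \eqref{eq:class} the superamplitudes are the covariant polynomial maps from $z_1,z_2,z_3$ to $\cC$. They form a module over the polynomials in $Y_i$ and $Z_{ij}$, and the map to $F$ is linear over these polynomials. From three vectors one can build $1,3,6,3,1$ tensors in the five bosonic representations above, so the module has rank $14$.

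The states of spin $n+1$ and $n+\ha$ studied in \cite{Schlotterer} are the terms of order $\epsilon^0$ and $\epsilon^1$ in the superfield. By \eqref{eq:ward} their amplitudes involve only the four functions at orders $\theta^0$ and $\theta^2$. There is thus a module of rank ten of superamplitudes for which all these components vanish. In general the orders $\theta^4$, $\theta^6$ and $\theta^8$ need further input from string theory.

\section{Three point amplitudes of the leading multiplets}\label{sec:open}
The function $F$ will be computed in a light-cone gauge adapted to the polarizations, after which the gauge vector is eliminated. Until the final formula $z_1$ and $z_2$ are rescaled so that $Z_{13}=Z_{23}=1$.

\subsection{Choice of light-cone gauge}
For generic polarizations $z_1,z_2,z_3,k_3$ span a non-degenerate space which does not contain $k_1$, and $N$ is non-degenerate.\footnote{The projections of $k_1,k_3,z_2$ on $E$ have squares $-2n_1$, $-2n_3$, $-2Z_{12}$. Their products for the pairs $(k_1,k_3)$, $(k_1,z_2)$, $(k_3,z_2)$ are $n_1+n_3-n_2+Y_1Y_3$, $-Y_2-Y_3Z_{12}$ and $Y_1+Y_2$. The Gram determinants of all three vectors and of the last two are non-zero polynomials for any levels.} There is then a vector $q$ with
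\begin{equation}\label{eq:q}
q^2=q\cdot z_1=q\cdot z_2=q\cdot z_3=q\cdot k_3=0,\qquad 2\,q\cdot k_1=1 .
\end{equation}
It lies in $E$. It does not lie in $N$, since the direction in $N$ orthogonal to $z_2$ and $k_3$ is not null. Below, transverse vectors are vectors orthogonal to $q$, taken modulo $q$.

The amplitude is the matrix element of the picture zero vertex operator of leg three, at worldsheet position $1$, between legs one and two. By equation (2.3) of \cite{Schlotterer} this operator is
\begin{equation}
V_3=\frac1{n_3!}\Big(\hat y^{\,n_3+1}+\hat y^{\,n_3}J+n_3\,\hat y^{\,n_3-1}\,z_3\cdot\partial\psi\;z_3\cdot\psi\Big)e^{\ii k_3\cdot X},
\end{equation}
where $\hat y=z_3\cdot\ii\partial X$ and $J=k_3\cdot\psi\;z_3\cdot\psi$. The product of two currents $J$ is regular, with limit $J^2=-k_3^2\,z_3\cdot\partial\psi\;z_3\cdot\psi$, and $J^3=0$. So
\begin{equation}\label{eq:vertex}
V_3=\frac{\hat y^{\,n_3+1}}{n_3!}\;e^{J/\hat y}\;e^{\ii k_3\cdot X}.
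\end{equation}

Two standard facts \cite{GSW} will be used. The first is that a vertex operator built from transverse fields has the same matrix elements between DDF states as it has in the light-cone Fock space. By \eqref{eq:q} this applies to $V_3$. For a related treatment of the Reggeon vertex see \cite{DDRV}.

The second is that the GSO projected light-cone Fock space is that of the Green-Schwarz string, with the $SO(8)$ currents of the two descriptions identified. For $2q\cdot k=1$ the Green-Schwarz oscillators and supercharges are
\begin{equation}\label{eq:GS}
[a\cdot\alpha_m,b\cdot\alpha_l]=m\,a\cdot b\,\delta_{m+l},\qquad
[S_m(\zeta),S_l(\zeta')]=\zeta\s q\zeta'\,\delta_{m+l},\qquad
Q(\epsilon)=\sum_mS_{-m}(\s\alpha_m\epsilon).
\end{equation}
Here $\alpha_0=k$, the other $\alpha_m$ are transverse, and $S_m(\zeta)$ is linear in $\zeta$ and vanishes if $\s q\zeta=0$. The current $J$ becomes the bilinear in the $S_m$ with
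\begin{equation}\label{eq:J}
[J,S_m(\zeta)]=\ha\sum_lS_l(\s k_3\s z_3\zeta).
\end{equation}
The bosonic ground states $\ket a$ are labelled by transverse vectors, with $\langle a\ket b=a\cdot b$, and \eqref{eq:top} becomes $(z\cdot\alpha_{-1})^n\ket z/n!$. For $a\cdot b=0$ the rotation generator $j(a,b)$ built from the zero modes acts as
\begin{equation}\label{eq:j}
[j(a,b),S_0(\zeta)]=\ha S_0(\s a\s b\zeta),\qquad j(a,b)\ket c=(b\cdot c)\ket a-(a\cdot c)\ket b .
\end{equation}
As in \eqref{eq:half}, $S_0(\zeta)\ket z=0$ if $z$ is null and $\s z\zeta=0$.

\subsection{The superfield of the first leg}
In this gauge the superfield involves only the zero modes and the first oscillators. Define the transverse vector $B$ by $B\cdot a=\omega(a,q)$. It is orthogonal to $z_1$ and $z_3$, and $B^2=-6\,\omega_2(q,q)$. From \eqref{eq:GS},
\begin{equation}
[Q(\theta),a\cdot\alpha_{-1}]=S_{-1}(\s a\theta),\qquad [Q(\theta),S_{-1}(\zeta)]=\theta\s\alpha_{-1}\s q\zeta .
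\end{equation}
By \eqref{eq:three} the repeated commutators of $Q(\theta)$ with $z_1\cdot\alpha_{-1}$ are then
\begin{equation}
S_{-1}(\s z_1\theta),\qquad 2B\cdot\alpha_{-1},\qquad 2S_{-1}(\s B\theta),\qquad -4B^2\,z_3\cdot\alpha_{-1},\qquad 0 .
\end{equation}
Writing $[t^n]$ for the coefficient of $t^n$, this gives
\begin{gather}
e^{Q(\theta)}\ket{n_1,z_1}=[t_1^{n_1}]\;e^{t_1w\cdot\alpha_{-1}+t_1S_{-1}(\sigma)}\,e^{S_0(\s k_1\theta)}\ket{z_1},\label{eq:leg1}\\
w=z_1+B+\omega_2(q,q)\,z_3,\qquad \sigma=\s z_1\theta+\tfrac13\s B\theta .\nonumber
\end{gather}
The second leg is $[t_2^{n_2}]\bra{z_2}e^{t_2z_2\cdot\alpha_1}$.

\subsection{Evaluation of the matrix element}
\subsubsection*{Bosonic oscillators}
The operator $\hat y$ has no contraction with itself or with $e^{\ii k_3\cdot X}$. It can therefore be replaced by the number $y=Y_3+t_1+t_2$. The remaining contractions give $\exp(-t_1w\cdot k_3+t_2Y_2+\tau\,w\cdot z_2)$ with $\tau=t_1t_2$. Thus
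\begin{align}
F&=\frac1{n_3!}\,[t_1^{n_1}t_2^{n_2}]\;y^{n_3+1}\,e^{t_1Y_1+t_2Y_2+t_1t_2Z_{12}}\;G,\label{eq:FG}\\
G&=e^{(\tau z_2-t_1k_3)\cdot B+\tau\omega_2(q,q)}\;\bra{z_2}e^{J/y}\,e^{t_1S_{-1}(\sigma)}\,e^{S_0(\s k_1\theta)}\ket{z_1}.\label{eq:G1}
\end{align}
Inverse powers of $y$ are understood as power series in $t_1$ and $t_2$.

\subsubsection*{Fermionic oscillators}
Move $e^{t_1S_{-1}(\sigma)}$ to the left, where it acts as the identity. Since $\s z_3\sigma=2\theta$, equations \eqref{eq:J} and \eqref{eq:three} show that this shifts
\begin{equation}
J\;\to\;J+t_1\sum_lS_l(\s k_3\theta)+t_1^2\,k_3\cdot B .
\end{equation}
All fermions in this expression are of the form $S_l(\zeta)$ with $\s z_3\zeta=0$. They commute with each other, as $\s z_3\s q\s z_3=0$. Their non-zero modes therefore drop out between ground states, and $J$ reduces to $j(k_3,z_3)$.

Next split $k_1=(k_1-Y_3z_1)+Y_3z_1$, where the first term is orthogonal to $z_3$. Because $S_0(\s z_1\theta)$ annihilates $\ket{z_1}$,
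\begin{equation}
e^{S_0(\s k_1\theta)}\ket{z_1}=e^{Y_3\omega(q,k_1)}\,e^{S_0((\s k_1-Y_3\s z_1)\theta)}\ket{z_1}.
\end{equation}
Introduce the two vectors
\begin{equation}\label{eq:pu}
p=k_1-Y_3z_1+\frac{t_1}{y}\,k_3,\qquad u=z_2-z_1-\frac1y\,k_3 ,
\end{equation}
both orthogonal to $z_3$. One has $\omega(q,k_1)=\omega(q,p)+t_1k_3\cdot B/y$. The total coefficient of $k_3\cdot B$ in the exponent is then $-t_1+t_1^2/y+t_1Y_3/y=-\tau/y$, and \eqref{eq:G1} becomes
\begin{equation}\label{eq:G2}
G=e^{Y_3\omega(q,p)+\tau\omega(u,q)+\tau\omega_2(q,q)}\;\bra{z_2}e^{j(k_3,z_3)/y}\,e^{S_0(\s p\theta)}\ket{z_1}.
\end{equation}

\subsubsection*{Zero modes}
Adding multiples of $z_3$ to $p$ and $u$ changes neither \eqref{eq:G2} nor their scalar products, so both may be taken in $E$. Set
\begin{equation}
\ell=p-p^2q,\qquad u_\perp=u-2(u\cdot p)\,q .
\end{equation}
Then $\ell^2=0$ and $q\cdot\ell=\ha$, while $u_\perp$ is orthogonal to $q$ and $\ell$ and has $u_\perp^2=u^2$. Also $S_0(\s p\theta)=S_0(\zeta)$ with $\zeta=\s\ell\theta$.

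There are four zero modes whose argument is annihilated by $\s z_3$. Their six bilinears are the $j(a,z_3)$, with $a\in E$ orthogonal to $q$ and $\ell$. Hence $\ha S_0(\zeta)^2=j(D,z_3)$ for a vector $D$ in this six dimensional space. To find it, apply both sides to $\ket a=j(a,z_1)\ket{z_3}$ and use $S_0(\zeta)\ket{z_3}=0$. This gives
\begin{equation}
D\cdot a=-\qu\,\zeta\s a\s q\s z_1\zeta=\ha\,\omega(\ell,a),\qquad -\tfrac16D^2=\qu\,\omega_2(\ell,\ell).
\end{equation}
By \eqref{eq:j} the part of $e^{S_0(\zeta)}\ket{z_1}$ of even order in $\theta$ is $\ket{z_1+D-\tfrac16D^2z_3}$.

The rotation in \eqref{eq:G2} turns $\bra{z_2}$ into $\bra{z_2'}$, where $z_2'$ is null and equals $z_1+u$ up to a multiple of $z_3$. It follows that $z_2'\cdot z_1=-\ha u^2$, $z_2'\cdot D=u_\perp\cdot D$ and $z_2'\cdot z_3=1$. With the abbreviations
\begin{equation}
P=\omega(q,\ell),\qquad U=\omega(u_\perp,q),\qquad W=\omega(\ell,u_\perp),
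\end{equation}
the light-cone result is
\begin{equation}\label{eq:G3}
G=e^{Y_3P+\tau U+\tau\omega_2(q,q)}\Big(-\ha u^2+\ha W+\qu\,\omega_2(\ell,\ell)\Big).
\end{equation}

\subsection{Elimination of the gauge vector}
The identities of appendix \ref{app:fierz} turn every term of \eqref{eq:G3} into a linear combination of $1$, $\omega_4$ and $\omega_m(a,b)$ with $a,b\in\{q,\ell,u_\perp\}$. They preserve the number of $\ell$'s minus the number of $q$'s. This grading singles out the products which can contribute to structures without an argument $q$. The relations needed for these are
\begin{equation}\label{eq:table}
\begin{aligned}
P^2&=\omega_2(q,\ell), & PW&=-\ha\omega_2(\ell,u_\perp), & UW&=\ha\omega_2(u_\perp,u_\perp)+u^2\omega_2(q,\ell),\\
U^2&=-u^2\omega_2(q,q), & P^2W&=\ha\omega_3(\ell,u_\perp), & U\omega_2(\ell,\ell)&=-2\,\omega_3(\ell,u_\perp),\\
P^4&=\tfrac32\omega_4, & P^2UW&=u^2\omega_4, & \omega_2(q,q)\,\omega_2(\ell,\ell)&=4\,\omega_4 .
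\end{aligned}
\end{equation}
Since $\ell$ and $u_\perp$ differ from $p$ and $u$ by multiples of $q$, one obtains
\begin{equation}
G=\cF+\sum_{m=1}^3\omega_m(q,r_m)
\end{equation}
for certain vectors $r_m(t_1,t_2)\in E$, where
\begin{align}
\cF={}&-\ha u^2+\ha\omega_1(p,u)+\qu\big[\omega_2(p,p)-Y_3\,\omega_2(p,u)+\tau\,\omega_2(u,u)\big]+\big(\tfrac18Y_3^2-\ha\tau\big)\,\omega_3(p,u)\nonumber\\
&+\big(\tau-\ha\tau^2u^2+\qu\tau Y_3^2u^2-\tfrac1{32}Y_3^4u^2\big)\,\omega_4 .\label{eq:Fp}
\end{align}

The terms which contain $q$ do not contribute to $F$. To see this, note that after the coefficient extraction in \eqref{eq:FG} they take the form $\omega_m(q,\bar r_m)$ for fixed vectors $\bar r_m$. The function $F$ is invariant under the $SO(5)$ of section \ref{sec:susy}, by Lorentz invariance. So is the contribution of $\cF$, because $p,u\in N$. Hence each $\omega_m(q,\bar r_m)$ is invariant.

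The maps $\omega_1$ and $\omega_3$ on two-forms, and $\omega_2$ on traceless symmetric tensors, are non-zero and so injective by Schur's lemma. The tensors $q\wedge\bar r_1$, $q\wedge \bar r_3$ and $q\otimes\bar r_2+\bar r_2\otimes q$ are therefore $SO(5)$ invariant. An invariant two-index tensor is the sum of an element of $N\otimes N$ and a multiple of the rank five metric on the complement. The three tensors have rank at most two, so they lie in $N\otimes N$. If one of them were non-zero its image would contain $q$, contradicting $q\notin N$. Hence $G$ may be replaced by $\cF$ in \eqref{eq:FG}.

\subsection{Result for all levels}
Equation \eqref{eq:Fp} simplifies in terms of $v=p-\ha Y_3u$. Restoring $Z_{13}$ and $Z_{23}$ by homogeneity, define
\begin{gather}
y=Y_3+t_1Z_{13}+t_2Z_{23},\qquad \tau=t_1t_2Z_{13}Z_{23},\qquad \lambda=\qu Y_3^2-\tau,\nonumber\\
u=\frac{z_2}{Z_{23}}-\frac{z_1}{Z_{13}}-\frac{k_3}{y},\qquad
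v=\frac{k_1-k_2}{2}-\frac{Y_3}{2}\Big(\frac{z_1}{Z_{13}}+\frac{z_2}{Z_{23}}\Big)+\frac{t_1Z_{13}-t_2Z_{23}}{2y}\,k_3 .\label{eq:defs}
\end{gather}
For all $n_1,n_2,n_3\geq0$ the open string superamplitude is then given by \eqref{eq:ward} with
\begin{equation}\label{eq:main}
\boxed{\;\begin{aligned}
F(\theta)&=\frac{Z_{13}Z_{23}}{n_3!}\;[t_1^{n_1}t_2^{n_2}]\;y^{n_3+1}\,e^{t_1Y_1+t_2Y_2+t_1t_2Z_{12}}\;\cF,\\[4pt]
\cF&=-\frac{u^2}{2}+\frac{\omega_1(v,u)}{2}+\frac{\omega_2(v,v)-\lambda\,\omega_2(u,u)}{4}+\frac{\lambda\,\omega_3(v,u)}{2}+\Big(\tau-\frac{\lambda^2u^2}{2}\Big)\,\omega_4
\end{aligned}\;}
\end{equation}
The $\omega_m$ are defined by \eqref{eq:theta}, \eqref{eq:omega} and \eqref{eq:powers}. No reference vector remains, and the normalization at every level is fixed by that of the states \eqref{eq:top}.

The coefficient extraction is elementary. The product $y^2\cF$ is a polynomial in $t_1,t_2$ whose degree is bounded independently of the levels. For $n_3=0$ already $y\cF$ is a polynomial. Each term is evaluated by the finite sum
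\begin{equation}\label{eq:sum}
[t_1^{d_1}t_2^{d_2}]\,\frac{y^{d_3}}{d_3!}\,e^{t_1Y_1+t_2Y_2+t_1t_2Z_{12}}
=\sum_{a,b,c}\frac{Z_{12}^a\,Z_{13}^b\,Z_{23}^c}{a!\,b!\,c!}\,
\frac{Y_1^{d_1-a-b}\;Y_2^{d_2-a-c}\;Y_3^{d_3-b-c}}{(d_1-a-b)!\,(d_2-a-c)!\,(d_3-b-c)!},
\end{equation}
which runs over all integers for which the exponents are non-negative.

\section{Comparisons and consequences}\label{sec:comp}
\subsection{Comparison to known results}
\subsubsection*{Highest spin components}
At $\theta=0$ one needs only
\begin{equation}
-\ha Z_{13}Z_{23}\,u^2=Z_{12}+\frac{Y_2Z_{13}+Y_1Z_{23}}{y}+\frac{n_3Z_{13}Z_{23}}{y^2}.
\end{equation}
Let $s_i=n_i+1$. Then $F(0)$ is the sum \eqref{eq:sum} with $d_i=s_i$ and an extra weight in each term. The four terms above contribute $as_3$, $b(s_2-a-c)$, $c(s_1-a-b)$ and $bc$ to this weight, for a total of
\begin{equation}\label{eq:weight}
as_3+bs_2+cs_1-ab-ac-bc .
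\end{equation}
This is equation (3.3) of \cite{Schlotterer}, once the factors $1/n_i!$ in \eqref{eq:top} are taken into account.

\subsubsection*{Interchange of two legs}
Interchanging legs one and two reverses the signs of the $Y_i$. If the signs of the $t_i$ are reversed too, then $y$, $u$ and $v$ change sign while $\tau$ and $\lambda$ do not. By \eqref{eq:three}, $\omega$ is unaffected on vectors orthogonal to $z_3$. Moreover $\cA(\theta,0,0)=\cA(0,-\theta,0)$ by the Ward identity. So the whole superamplitude is multiplied by $-(-1)^{n_1+n_2+n_3}$, as worldsheet parity requires.

\subsubsection*{One massive leg}
For $n_1=n_2=0$ one sets $t_1=t_2=0$, so that $y=Y_3$ and
\begin{equation}
F=\frac{Y_3^{n_3-1}}{n_3!}\,\Big(Z_{13}Z_{23}Y_3^2\,\cF\Big).
\end{equation}
The bracket depends on the level only through the momenta. The Clifford vacuum enters only through the power of $Y_3=\ha(k_1-k_2)\cdot z_3$. This is the factorized form found in \cite{Boels}, and seen at level two in \cite{HM}.

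\subsubsection*{Soft gluon}
There is an independent check at every order in $\theta$. Take $n_3=0$, $n_1=n_2=n$ and $k_3\to0$, with $Z_{13}=Z_{23}=1$. The amplitude must reduce to $Y_3$ times the overlap of legs one and two. Split $\theta$ into parts annihilated by $\s z_1$ and by $\s z_2$. Then \eqref{eq:alg} and \eqref{eq:half} alone give
\begin{equation}\label{eq:soft}
F\to Y_3\,\frac{Z_{12}^{n+1}}{n!}\,\exp\frac{\Omega}{2Z_{12}},\qquad \Omega=\omega(k_1,z_2)=\omega(p,u).
\end{equation}
In this limit $p^2=-2n$, $u^2=-2Z_{12}$ and $p\cdot u=-Y_3Z_{12}$. With $\Gamma=p^2u^2-(p\cdot u)^2$, appendix \ref{app:fierz} gives
\begin{equation}
\Omega^2=2(p\cdot u)\,\omega_2(p,u)-p^2\omega_2(u,u)-u^2\omega_2(p,p),\qquad
\Omega^3=-6\Gamma\omega_3(p,u),\qquad \Omega^4=24\Gamma^2\omega_4 .
\end{equation}
On the other hand, the coefficient extraction in \eqref{eq:main} now produces a factor $Y_3Z_{12}^n/n!$ and replaces $\tau$ by $n/Z_{12}$ and $\tau^2$ by $n(n-1)/Z_{12}^2$. Equation \eqref{eq:Fp} then matches \eqref{eq:soft} term by term. At order $\theta^8$, for instance, $\tau+Z_{12}\lambda^2$ becomes $Z_{12}(\qu Y_3^2-n/Z_{12})^2=\Gamma^2/(16Z_{12}^3)$.

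\subsection{The proposed forms with two and three massive legs}
Section 5.2 of \cite{Boels} contains two tentative formulas for a symmetric tensor superfield on leg three. It couples to a massive scalar superfield and a massless one in the first formula, and to two massive scalar superfields in the second. In both, every index of the Clifford vacuum is contracted with $k_1-k_2$. For the levels $(1,0,n)$ and $(1,1,n)$ this would make $F(0)$ divisible by $Y_3^{n-1}$. By \eqref{eq:sum} and \eqref{eq:weight}, however, $F(0)$ contains the terms
\begin{equation}
\frac{Z_{13}^2Z_{23}\,Y_3^{n-2}}{(n-2)!}\qquad\text{and}\qquad \frac{2\,Y_2Z_{13}^2Z_{23}\,Y_3^{n-2}}{(n-2)!}
\end{equation}
respectively. The six invariants remain independent when all vectors lie in eight dimensions. Both formulas therefore fail for the leading multiplet at every level $n\geq2$. Equation \eqref{eq:main} replaces them.

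\subsection{Closed type II superstrings}
Three point amplitudes on the sphere are products of a left-moving and a right-moving open string amplitude \cite{KLT}. In units $\alpha'=2$ the closed string mass shell is again $k^2=-2n$. Up to the coupling constant,
\begin{equation}
\boxed{\;\mathcal M_{n_1n_2n_3}=\cA_{n_1n_2n_3}(z_i,\epsilon_i)\;\cA_{n_1n_2n_3}(\tilde z_i,\tilde\epsilon_i)\;}
\end{equation}
The spinors $\epsilon_i$ and $\tilde\epsilon_i$ have the same chirality for IIB and opposite chirality for IIA. The derivation above holds for either chirality. Since $z_i$ and $\tilde z_i$ are independent, this formula covers every closed string multiplet in the product of two leading multiplets. For $n_i\geq 1$ their Clifford vacua make up $[n_i-1]\otimes[n_i-1]$, which includes tensors of mixed symmetry.

\section{Discussion and conclusions}
The three point couplings of all states in the leading multiplets of the open and type II superstrings have been obtained at arbitrary levels. In particular, equation \eqref{eq:main} contains every three point amplitude among the states with $n\leq2$. Two facts made this possible. One light-cone vector can be chosen orthogonal to all three polarizations and to one momentum. In that gauge the superfield is a power of a single supersymmetrized oscillator, equation \eqref{eq:leg1}.

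The wider aim of \cite{Boels}, a simple formula for all multiplets in the spectrum, is not reached here. From level three onwards there are other Clifford vacua \cite{HFT}. Equation \eqref{eq:class} lists the superamplitudes which they can have, but their coefficients in string theory have not been computed. The vertex operator \eqref{eq:vertex} can be inserted between arbitrary states, so the case with one leading multiplet is a natural next step. It would also be useful to find a form of \eqref{eq:main} in which cyclic symmetry is manifest.

\appendix
\section{Fierz identities}\label{app:fierz}
All vectors in this appendix lie in the eight dimensional space $E$. By \eqref{eq:ext}, the quartic tensor $\omega^{\mu\nu}\omega^{\rho\sigma}$ contains only a traceless symmetric two-index tensor and a four-form. In particular $\mathrm{tr}\,\omega^2=0$. The four-form vanishes on linearly dependent vectors $a,b,c,d$. For such vectors
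\begin{equation}\label{eq:F1}
\omega_1(a,b)\,\omega_1(c,d)=(a\cdot d)\,\omega_2(b,c)+(b\cdot c)\,\omega_2(a,d)-(a\cdot c)\,\omega_2(b,d)-(b\cdot d)\,\omega_2(a,c).
\end{equation}
The coefficient is fixed by the trace over $b$ and $c$, to which the four-form does not contribute. Both sides give $6\,\omega_2(a,d)$.

At sixth order only a two-form exists. The symmetry and tracelessness of $\omega_2$ leave one possible structure,
\begin{align}
\omega_2(a,b)\,\omega_1(c,d)={}&2\big[(a\cdot c)\,\omega_3(b,d)+(b\cdot c)\,\omega_3(a,d)-(a\cdot d)\,\omega_3(b,c)-(b\cdot d)\,\omega_3(a,c)\big]\nonumber\\
&-(a\cdot b)\,\omega_3(c,d).\label{eq:F2}
\end{align}
The trace over $b$ and $c$ is $15\,\omega_3(a,d)$ on both sides. At eighth order only a scalar exists, so
\begin{equation}\label{eq:F3}
\omega_3(a,b)\,\omega_1(c,d)=4\big[(a\cdot d)(b\cdot c)-(a\cdot c)(b\cdot d)\big]\,\omega_4 ,
\end{equation}
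where the double trace is $224\,\omega_4$ on both sides.

The four quartic relations in \eqref{eq:table} are cases of \eqref{eq:F1}, and the two of sixth order then follow from \eqref{eq:F2}. The same identity gives $P^3=\tfrac32\omega_3(q,\ell)$. The last line of \eqref{eq:table} follows from \eqref{eq:F3} on multiplying $P^3$ by $P$, and $P^2W$ and $U\omega_2(\ell,\ell)$ by $U$.

\begin{thebibliography}{99}
\bibitem{COW} C.~Cheung, D.~O'Connell and B.~Wecht, \emph{BCFW recursion relations and string theory}, arXiv:1002.4674.
\bibitem{BMO} R.~H.~Boels, D.~Marmiroli and N.~A.~Obers, \emph{On-shell recursion in string theory}, arXiv:1002.5029.
\bibitem{Boels} R.~H.~Boels, \emph{Three particle superstring amplitudes with massive legs}, JHEP {\bf 06} (2012) 026, arXiv:1201.2655.
\bibitem{Schlotterer} O.~Schlotterer, \emph{Higher spin scattering in superstring theory}, arXiv:1011.1235.
\bibitem{ST} A.~Sagnotti and M.~Taronna, \emph{String lessons for higher-spin interactions}, arXiv:1006.5242.
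\bibitem{MTV} R.~Marotta, M.~Taronna and M.~Verma, \emph{Revisiting higher-spin gyromagnetic couplings}, arXiv:2102.13180.
\bibitem{CKV} S.~Chakrabarti, S.~P.~Kashyap and M.~Verma, \emph{Amplitudes involving massive states using pure spinor formalism}, JHEP {\bf 12} (2018) 071, arXiv:1808.08735.
\bibitem{HMT} C.~Huang, C.~R.~Mafra and Y.-X.~Tao, \emph{Manifest M\"obius invariance of massive tree-level three-point amplitudes in pure spinor superspace}, arXiv:2604.00141.
\bibitem{HM} C.~Huang and C.~R.~Mafra, \emph{A spectrum-first construction of the second massive open-string vertex in the pure spinor formalism}, arXiv:2611.37702.
\bibitem{GS} M.~B.~Green and J.~H.~Schwarz, \emph{Superstring interactions}, Nucl.\ Phys.\ B {\bf 218} (1983) 43.
\bibitem{Hornfeck} K.~Hornfeck, \emph{Three-Reggeon light-cone vertex of the Neveu-Schwarz string}, Nucl.\ Phys.\ B {\bf 293} (1987) 189.
\bibitem{AF} A.~Aldi and M.~Firrotta, \emph{String coherent vertex operators of Neveu-Schwarz and Ramond states}, arXiv:1912.06177.
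\bibitem{HKT} A.~Herderschee, S.~Koren and T.~Trott, \emph{Massive on-shell supersymmetric scattering amplitudes}, arXiv:1902.07204.
\bibitem{Trott} T.~Trott, \emph{Supersymmetry, supergravity and the consistency of on-shell massive superamplitudes}, arXiv:2608.04080.
\bibitem{HFT} A.~Hanany, D.~Forcella and J.~Troost, \emph{The covariant perturbative string spectrum}, arXiv:1007.2622.
\bibitem{ACK} N.~Arkani-Hamed, F.~Cachazo and J.~Kaplan, \emph{What is the simplest quantum field theory?}, arXiv:0808.1446.
\bibitem{KSD} P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, arXiv:1612.08987.
\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and E.~Witten, \emph{Superstring Theory}, vol.~1, Cambridge University Press (1987), chapters 4, 5 and 7.
\bibitem{DDRV} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, \emph{Microscopic unitary description of tidal excitations in high-energy string-brane collisions}, arXiv:1310.1254.
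\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, \emph{A relation between tree amplitudes of closed and open strings}, Nucl.\ Phys.\ B {\bf 269} (1986) 1.
\end{thebibliography}

\end{document}
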